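\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\chH}{\mathcal{HCH}}
\newcommand{\g}{\mathfrak g}
\newcommand{\tz}{\tilde\zeta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Purity of the higher cyclic Hochschild complex\\ via a Laplacian estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the purity theorem of Iyudu and Kontsevich for the higher cyclic Hochschild complex. A single inequality for the Laplacian on $\xi\delta$-monomials treats free algebras and path algebras together. The theorem as originally stated has exceptions, and we determine all of them: the class of the unit, and the Dynkin and extended Dynkin quivers. For every other connected quiver the complex is formal modulo the unit, and it is itself formal exactly when some vertex carries no loop.
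\end{abstract}

\section{Introduction}

Pre-Calabi-Yau algebras go back to Tradler and Zeinalian \cite{TZ}, Seidel \cite{Se}, and Kontsevich and Vlassopoulos (see \cite{KTV}). They are a noncommutative counterpart of Poisson manifolds, and include the double Poisson algebras of Van den Bergh \cite{VdB}. Such a structure on an algebra $A$ is a Maurer-Cartan element of a differential graded Lie algebra (DGLA), the higher cyclic Hochschild complex $\chH(A)$, which consists of operations with $n$ inputs and $N$ outputs. When this DGLA is formal, the Maurer-Cartan equation can be studied in its cohomology.

The main theorem of Iyudu and Kontsevich \cite[Theorem 1.1]{IK} concerns free algebras on at least two generators and path algebras of quivers with at least two vertices. It asserts that the cohomology of $\chH(A)$ is \emph{pure}, that is, concentrated on the diagonal $n=N$. From this they derive $L_\infty$-formality \cite[Theorem 1.4]{IK}. Their argument takes place in a small complex $\tz$ spanned by $\xi\delta$-monomials. It uses an auxiliary complex, the Diamond Lemma for syzygies, an induction on $N$ and a centraliser computation, first for free algebras and then again for quivers.

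Closely related results were found earlier for preprojective algebras. Up to the sign convention, the cyclic invariants of $\tz$ form the positive weight part of the cyclic Koszul complex of Etingof and Ginzburg \cite{EG}. They determined its homology, using complete intersection properties of representation schemes of large dimension, and found that Dynkin and extended Dynkin quivers behave differently from the rest. Schedler \cite{Sch} computed the zeroth Hochschild homology of preprojective algebras over the integers by constructing explicit bases. We use none of these results.

Our proof consists of one inequality. Let $\lambda$ be the largest eigenvalue of the adjacency matrix of the doubled quiver, so that $\lambda=2r$ for the free algebra on $r$ generators. For a suitable inner product on $\tz$, and with the one-letter monomials set aside, every element $u$ of $\xi$-degree $l=N-n$ satisfies
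$$
\|du\|^2+\|d^*u\|^2\geq(\lambda-2)\,l\,\|u\|^2 .
$$
So if $\lambda>2$, there are no non-zero harmonic elements with $l>0$.

Proving vanishing by positivity of a Laplacian is Bochner's method, brought to combinatorial complexes by Garland \cite{Ga}. The Perron-Frobenius weights in our inner product come from the path model of the Temperley-Lieb algebra \cite{GHJ}, and Malkin, Ostrik and Vybornov \cite{MOV} applied such weights to preprojective algebras. We have not found the inequality itself in the literature.

Call a connected quiver \emph{wild} if $\lambda>2$, or equivalently if it is neither Dynkin nor extended Dynkin.

\begin{theorem}\label{A}
Let $A$ be the path algebra of a finite connected quiver $Q$ over a field of characteristic zero.

{\rm (1)} If $Q$ is wild, for instance if $A$ is free on $r\geq2$ generators, then the cohomology of $\tz$ and of $\chH(A)$ lies on the diagonal $n=N$, apart from the line spanned by the unit of $A$ in bidegree $(N,n)=(1,0)$.

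{\rm (2)} If $Q$ is not wild, then both complexes have cohomology off the diagonal for some $N\geq3$.
\end{theorem}

Thus \cite[Theorem 1.1]{IK} needs two corrections, and part (1) proves it wherever it is true. The first correction is minor: the unit is a non-zero Hochschild class of every algebra, and the proof in \cite[Theorem 7.8]{IK} does assume $N\geq2$. The second excludes, for example, the Kronecker quivers with one or two arrows. Connectedness is no restriction, since $\tz$ is the direct sum of the complexes of the components.

The unit also affects formality. Write $\g$ for the DGLA $\chH(A)$, taken with normalised cochains, and $\g_{\geq2}$ for its ideal of operations with at least two outputs.

\begin{theorem}\label{B}
Let $Q$ be wild.

{\rm (1)} The DGLAs $\g/\K1$ and $\g_{\geq2}$ are formal.

{\rm (2)} The DGLA $\g$ is formal if and only if some vertex of $Q$ carries no loop.
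\end{theorem}

In particular, for free algebras \cite[Theorem 1.4]{IK} holds only modulo the unit. This agrees with the result of Bordemann, Elchinger, Gutt and Makhlouf \cite{BEGM} that the ordinary Hochschild complex of such an algebra is not formal. For Dynkin and extended Dynkin quivers, formality can no longer be deduced from purity, and we do not decide whether it holds.

The proof of purity occupies Section~\ref{small} and Subsection~\ref{pure}. The last two subsections deal with the exceptions and with formality.

\section{Definitions}

Throughout, $\K$ has characteristic zero and $Q$ is a finite connected quiver with vertex set $Q_0$ and arrow set $Q_1$. The path algebra $A$ is generated by idempotents $e_i$, $i\in Q_0$, and elements $x_a=e_{s(a)}x_ae_{t(a)}$, $a\in Q_1$. Free algebras are the case of one vertex.

The doubled quiver has arrows $x_a\colon s(a)\to t(a)$ and $\delta_a\colon t(a)\to s(a)$. We put $\bar x_a=\delta_a$ and $\bar\delta_a=x_a$. Let $M_{ij}$ be the number of its arrows from $i$ to $j$, and let $\lambda$ be the largest eigenvalue of the symmetric matrix $M$. We use two classical facts. By the Perron-Frobenius theorem there are real numbers $p_i>0$ with
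\begin{equation}\label{PF}
\sum_j M_{ij}p_j=\lambda p_i .
\end{equation}
The matrix $2-M$ is positive semidefinite, that is $\lambda\leq2$, exactly when the underlying graph of $Q$ is a Dynkin or extended Dynkin diagram \cite[\S4]{CB}. Each of these diagrams is a tree or a cycle, a single loop counting as a cycle.

\begin{definition}
A DGLA is \emph{formal} if a chain of quasi-isomorphisms of DGLAs joins it to its cohomology.
\end{definition}

In characteristic zero this is equivalent to $L_\infty$-formality, that is, to the existence of an $L_\infty$-quasi-isomorphism to the cohomology \cite[\S11.4]{LV}.

\section{Higher cyclic Hochschild complex}

We recall the construction from \cite[\S3]{IK}. Let $A^{\otimes N}_{cycl}$ be the space $A^{\otimes N}$ with the $A^{\otimes N}$-bimodule structure
$$
(a_1\otimes\dots\otimes a_N)(u_1\otimes\dots\otimes u_N)(b_1\otimes\dots\otimes b_N)
=a_1u_1b_2\otimes\dots\otimes a_Nu_Nb_1 .
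$$
Let $\mathcal B$ be the normalised bar resolution of $A$, and put
$$
C^{(N)}=\Hom_{(A^e)^{\otimes N}}(\mathcal B^{\otimes N},A^{\otimes N}_{cycl}).
$$
Its $n$-cochains are operations with $n$ inputs and $N$ outputs which vanish when an input equals $1$. They form a quasi-isomorphic subcomplex of the unnormalised complex of \cite{IK}, closed under the bracket, so normalisation affects neither purity nor formality.

The group $\Z_N$ acts by permuting the factors cyclically, with Koszul signs. For even Calabi-Yau dimension, as in \cite{IK}, its generator is multiplied by $(-1)^{N-1}$. Our arguments apply in any dimension.

\begin{definition}
The \emph{higher cyclic Hochschild complex} is $\g=\chH(A)=\prod_{N\geq1}(C^{(N)})^{\Z_N}$. It is a DGLA under the necklace bracket, the graded commutator of inserting an output of one operation into an input of another.
\end{definition}

We need only three properties, all immediate from the definition.
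\begin{itemize}
\item[(B1)] The bracket of elements of bidegrees $(N,n)$ and $(N',n')$ has bidegree $(N+N'-1,n+n'-1)$. The differential raises $n$ by one.
\item[(B2)] The part with $N=1$ is the ordinary Hochschild DGLA. Thus the cocycles of bidegree $(1,1)$ are the derivations $D$ of $A$ with the commutator bracket, and $[D,a]=D(a)$, $da=\pm\ad a$ for $a\in A$.
\item[(B3)] The unit $1\in A$ is closed and central, since cochains are normalised.
\end{itemize}

\section{Small complex of $\xi\delta$-monomials}\label{small}

The standard projective bimodule resolution $R$ of a path algebra is
$$
\bigoplus_{a}Ae_{s(a)}\otimes e_{t(a)}A\longrightarrow\bigoplus_{i}Ae_i\otimes e_iA,
$$
where $e_{s(a)}\otimes e_{t(a)}\mapsto x_a\otimes e_{t(a)}-e_{s(a)}\otimes x_a$. Put
$$
\tz_N=\Hom_{(A^e)^{\otimes N}}(R^{\otimes N},A^{\otimes N}_{cycl}),\qquad
\zeta_N=(\tz_N)^{\Z_N},\qquad \tz=\bigoplus_{N\geq1}\tz_N .
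$$

\begin{proposition}\label{model}
We have $H^n(\tz_N)\cong H^n(C^{(N)})$, and the cohomology of $\g$ in bidegree $(N,n)$ is $H^n(\zeta_N)=H^n(\tz_N)^{\Z_N}$.
\end{proposition}

\begin{proof}
The resolutions $R$ and $\mathcal B$ are homotopy equivalent. The $N$-th tensor power of an equivalence is a homotopy equivalence commuting with $\Z_N$, and taking invariants is exact in characteristic zero.
\end{proof}

The small complex of \cite{IK} is built in the same way from the resolution $\Omega^1_A\to A\otimes A$. It equals ours for free algebras, and by the same argument it has the same cohomology in general.

To write down a basis, denote the generators $e_i\otimes e_i$ and $e_{s(a)}\otimes e_{t(a)}$ of $R$ by the \emph{labels} $\xi_i$ and $\delta_a$, and regard $\xi_i$ as a loop at $i$. The $j$-th copy of $A^e$ acts on the left of $u_j$ and on the right of $u_{j-1}$. Hence a homomorphism can send $L_1\otimes\dots\otimes L_N$ to a tensor of paths $u_1\otimes\dots\otimes u_N$ exactly when
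$$
w=L_1u_1L_2u_2\cdots L_Nu_N
$$
is a closed path. These \emph{$\xi\delta$-monomials} form a basis of $\tz_N$. We write them on a circle, with the labels numbered $1,\dots,N$. The cochain degree $n$ is the number of $\delta$'s, and the \emph{$\xi$-degree} $l=N-n$ is the number of $\xi$'s.

The differential is $d=\sum_jd_j$. Here $d_jw=0$ if $L_j$ is a $\delta$. If $L_j=\xi_i$, then $d_j$ replaces it by
$$
\Delta_i=\sum_{t(a)=i}\delta_ax_a-\sum_{s(a)=i}x_a\delta_a
$$
and multiplies by $(-1)^{g_j}$, where $g_j$ is the number of $\delta$'s among $L_1,\dots,L_{j-1}$. The new $\delta$ becomes the $j$-th label. If each $\xi$ is given length $2$ and every other letter length $1$, then $d$ preserves length.

\section{Homological purity and formality}

\subsection{Homological purity: free algebras and wild quivers}\label{pure}

By Proposition~\ref{model}, Theorem~\ref{A}(1) follows from the next statement.

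\begin{theorem}\label{main}
If $\lambda>2$, the cohomology of $\tz$ in positive $\xi$-degree is spanned by the unit $\sum_i\xi_i$.
\end{theorem}

\begin{proof}
The matrix of $d$ has integer entries, so we may take $\K=\mathbb R$. The complex is the direct sum of finite-dimensional complexes in which $N$ and the length are fixed. In the summand with $N=1$ and length $2$ we have
$$
d\sum_i\alpha_i\xi_i=\sum_a(\alpha_{t(a)}-\alpha_{s(a)})\,\delta_ax_a ,
$$
so, $Q$ being connected, the cocycles of positive $\xi$-degree are the multiples of the unit. From now on we work in one of the other summands, where no monomial consists of a single $\xi$.

Take $\xi_i/p_i$ and $\delta_a/\sqrt{p_{s(a)}p_{t(a)}}$ as new letters $\xi_i$ and $\delta_a$. (For a free algebra $p=1$ and nothing changes.) Then $d_j$ replaces $\xi_i$ by
$$
\sum_{s(y)=i}c_y\,y\bar y,\qquad c_y=\pm\sqrt{p_{t(y)}/p_{s(y)}},
$$
where $y$ runs over arrows of the doubled quiver and the sign is $+$ for $\delta_a$ and $-$ for $x_a$. By \eqref{PF},
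\begin{equation}\label{c}
\sum_{s(y)=i}c_y^2=\lambda,\qquad c_yc_{\bar y}=-1 .
\end{equation}

Declare the monomials in the new letters to be orthonormal. Call two cyclically consecutive letters of the form $y\bar y$ a \emph{pair}; each pair contains exactly one label. The adjoint $d_k^*$ is then $(-1)^{g_k}$ times the sum, over the pairs $y\bar y$ containing the $k$-th label, of the contractions $y\bar y\mapsto c_y\xi_{s(y)}$.

\begin{lemma}\label{key}
If $u$ has $\xi$-degree $l$, then $\|du\|^2+\|d^*u\|^2\geq(\lambda-2)\,l\,\|u\|^2$.
\end{lemma}

\begin{proof}
Let $w$ be a monomial of $\xi$-degree $l$. A term of $d^*dw=\sum_{j,k}d_k^*d_jw$ is obtained by expanding a $\xi$ into a pair and then contracting a pair. Since $w$ has another letter besides this $\xi$, there are three possibilities.

(a) \emph{The two pairs coincide.} By \eqref{c}, these terms give $\lambda w$ for each $\xi$, and $\lambda lw$ in total.

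(b) \emph{They share exactly one letter.} Then the contraction involves a neighbour $z$ of the $\xi$. This neighbour determines the term, which is
$$
\xi z\mapsto z\bar zz\mapsto z\xi\qquad\text{or}\qquad z\xi\mapsto z\bar zz\mapsto\xi z ,
$$
with coefficient $\pm c_zc_{\bar z}=\pm1$. Each $\xi$ has two sides, so the sum $Tw$ of these terms is a sum of at most $2l$ monomials with coefficients $\pm1$.

(c) \emph{They are disjoint.} Then $j\neq k$, and the two steps can be done in the opposite order. This reverses the sign, since exactly one of $g_j,g_k$ changes by one. Every term of $\sum_{j\neq k}d_jd_k^*w$ arises exactly once in this way, so these terms sum to $-\sum_{j\neq k}d_jd_k^*w$.

Adding $dd^*=\sum_{j,k}d_jd_k^*$, we obtain in $\xi$-degree $l$
$$
d^*d+dd^*=\lambda l+T+\sum_jd_jd_j^* .
$$
The last sum is positive semidefinite. The operator $T$ is symmetric, because all the other terms are. The absolute values in each column of its matrix add up to at most $2l$, so its eigenvalues lie in $[-2l,2l]$. Hence $d^*d+dd^*\geq(\lambda-2)l$.
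\end{proof}

Every cohomology class is represented by a cocycle $u$ orthogonal to the coboundaries, so that $du=d^*u=0$. If $l>0$ and $\lambda>2$, the lemma gives $u=0$.
\end{proof}

\subsection{Failure of purity: Dynkin and extended Dynkin quivers}

By Proposition~\ref{model}, Theorem~\ref{A}(2) follows from the next statement.

\begin{theorem}
If $\lambda\leq2$, then $\zeta_N$ has cohomology in positive $\xi$-degree for some odd $N\geq3$.
\end{theorem}

\begin{proof}
\emph{Trees.} Let $B_{ij}$ be the number of arrows of $Q$ from $i$ to $j$, and put $E=1-B$. Then $E^{-1}$ counts the paths of $Q$, and $-E^T=B^T-1$ counts the labels, with sign $-1$ for $\xi$. So the Euler characteristic of $\tz_N$ with respect to $\xi$-degree is $\tr\Phi^N$, where $\Phi=-E^TE^{-1}$ is the Coxeter matrix (for $N=1$ this is Happel's formula \cite{Ha}). The only monomials with one label are $\xi_i$ and $\delta_ax_a$, so $\tr\Phi=|Q_1|-|Q_0|=-1$.

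It is classical that each eigenvalue $\mu$ of $\Phi$ has modulus one. Indeed, let $E^Tv=-\mu Ev$ with $v\neq0$. Since $v^*E^Tv$ is the conjugate of $v^*Ev$, either $|\mu|=1$ or both numbers vanish. In the second case $v$ is killed by the semidefinite matrix $E+E^T=2-M$, and so $\mu=1$. Thus $|\tr\Phi^N|\leq|Q_0|$.

Let $N>|Q_0|+1$ be an odd prime. A $\Z_N$-orbit of monomials either is free or consists of the $N$-th power of a monomial with one label. On such a power the generator acts by a sign, which is $+1$ as $N$ is odd. So each orbit contributes one invariant, and the Euler characteristic of $\zeta_N$ is
$$
\frac{\tr\Phi^N-\tr\Phi}{N}+\tr\Phi\leq\frac{|Q_0|+1}{N}-1<0 .
$$
Therefore there is cohomology in some odd $\xi$-degree.

\emph{Cycles.} Number the vertices by $\Z_m$. Let $X_i\colon i\to i+1$ be the letters going round the cycle, in a direction for which at least one of them is a $\delta$. Put $Y_i=\bar X_i$ if $X_i$ is a $\delta$, and $Y_i=-\bar X_i$ otherwise. Then $\Delta_i=X_iY_i-Y_{i-1}X_{i-1}$.

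Let $W_i$ be the path in the $X$'s which starts at $i$ and goes round twice, and put $u=\sum_i\xi_iW_i$. Its number of labels $N$ is odd and at least $3$. We identify $\zeta_N$ with the complex of coinvariants. There $u\neq0$, since its monomials lie in distinct free orbits. As $N$ is odd, monomials without $\xi$ rotate without signs, and so
$$
du=\sum_i(Y_iW_iX_i-Y_iX_iW_{i+1})=0 .
$$
The differential preserves length, and also the number of $X$'s minus the number of $Y$'s. For $u$ these are $2m+2$ and $2m$. A monomial of length $2m+2$ with two $\xi$'s has only $2m-2$ other letters, so $u$ is not a coboundary.
\end{proof}

\subsection{Formality}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) We use the standard truncation argument. By (B1), the grading $l=N-n$ is additive under the bracket and is lowered by one by $d$. Let $\mathfrak h$ be any of $\g$, $\g/\K1$, $\g_{\geq2}$; the quotient is a DGLA by (B3). Let $\mathfrak t\subset\mathfrak h$ consist of all components with $l>0$ and the cocycles with $l=0$, and let $H_0$ be the cohomology of $\mathfrak h$ with $l=0$. We have morphisms of DGLAs
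$$
\mathfrak h\hookleftarrow\mathfrak t\xrightarrow{\ \pi\ }H_0 ,
$$
where $\pi$ kills the components with $l>0$ and sends a cocycle with $l=0$ to its class. By Proposition~\ref{model} there is no cohomology with $l<0$, so the inclusion is a quasi-isomorphism. For $\g/\K1$ and $\g_{\geq2}$, so is $\pi$, by Theorem~\ref{A}(1).

(2) Now let $\mathfrak h=\g$. By Theorem~\ref{A}(1) and (B3), its cohomology is the product of Lie algebras $H_0\times\K1$.

\emph{Suppose that the vertex $i$ carries no loop.} Let $\varepsilon\colon A\to\K$ be the coefficient of $e_i$, an algebra homomorphism. Its kernel $I$ satisfies $I=I^2$, since every path other than $e_i$ visits another vertex. So every derivation $D$ preserves $I$, and as $D(1)=0$ we get $\varepsilon\circ D=0$.

Extend $\varepsilon$ by zero to the components of $\mathfrak t$ of bidegree other than $(1,0)$. By (B1) and (B2), the only brackets in $\mathfrak t$ of bidegree $(1,0)$ are the elements $D(a)$, so $\varepsilon$ kills all brackets. It also kills coboundaries, and $\varepsilon(1)=1$. Hence $(\pi,\varepsilon)\colon\mathfrak t\to H_0\times\K1$ is a quasi-isomorphism of DGLAs, and $\g$ is formal.

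\emph{Suppose that every vertex carries a loop}, and that there is an $L_\infty$-quasi-isomorphism $\g\to H_0\times\K1$. After composing with an automorphism of the target, we may assume that it induces the identity on cohomology. Projecting to the abelian factor $\K1$ gives an $L_\infty$-morphism with components $f_k$ and $f_1(1)=1$. For derivations $D,D',D''$ and $a\in A$, its equations in arities two and three read
\begin{gather}
f_1(D(a))=\pm f_2(D,\ad a),\label{two}\\
f_2([D,D'],D'')+f_2([D',D''],D)+f_2([D'',D],D')=0,\label{three}
\end{gather}
where the sign in \eqref{two} does not depend on $D$ and $a$.

For an arrow $a$ and $u\in e_{s(a)}Ae_{t(a)}$, let $D_{a,u}$ be the derivation which sends $x_a$ to $u$ and kills the other generators, including the idempotents. For a loop $b$ put $\partial_b=D_{b,e_{s(b)}}$. Then $[\partial_b,D_{a,u}]=D_{a,\partial_bu}$. In particular the $\partial_b$ commute, and \eqref{three} gives
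\begin{equation}\label{swap}
f_2(\partial_b,D_{a,\partial_cu})=f_2(\partial_c,D_{a,\partial_bu})
\end{equation}
for all loops $b,c$.

Choose a loop $b_i$ at each vertex $i$, and write $z_i=x_{b_i}$ and $\partial_i=\partial_{b_i}$. Since $1=\sum_i\partial_iz_i$ and $\ad z_i=\sum_aD_{a,[z_i,x_a]}$, equation \eqref{two} gives
$$
\pm f_1(1)=\sum_a\sum_if_2(\partial_i,D_{a,[z_i,x_a]}).
$$
We show that the inner sum vanishes for each arrow $a$.
\begin{itemize}
\item If $a\colon i\to j$ with $i\neq j$, take $u=z_ix_az_j$. The sum is $f_2(\partial_i,D_{a,\partial_ju})-f_2(\partial_j,D_{a,\partial_iu})$, which is zero by \eqref{swap}.
\item If $a=b_i$, all the commutators are zero.
\item If $a$ is another loop at $i$, take $u=[z_i,x_a]x_a$, so that $\partial_au=[z_i,x_a]$ and $\partial_iu=0$. The sum is $f_2(\partial_i,D_{a,\partial_au})$, which is again zero by \eqref{swap}.
\end{itemize}
Thus $f_1(1)=0$, a contradiction.
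\end{proof}

\begin{thebibliography}{99}

\bibitem{BEGM} M. Bordemann, O. Elchinger, S. Gutt, A. Makhlouf, \emph{$L_\infty$-formality check for the Hochschild complex of certain universal enveloping algebras}, arXiv:1807.03086.

\bibitem{CB} W. Crawley-Boevey, \emph{Lectures on representations of quivers}, lecture notes, Oxford, 1992.

\bibitem{EG} P. Etingof, V. Ginzburg, \emph{Noncommutative complete intersections and matrix integrals}, arXiv:math/0603272.

\bibitem{Ga} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973), 375--423.

\bibitem{GHJ} F. Goodman, P. de la Harpe, V. Jones, \emph{Coxeter graphs and towers of algebras}, Springer, 1989.

\bibitem{Ha} D. Happel, \emph{The trace of the Coxeter matrix and Hochschild cohomology}, Linear Algebra Appl. 258 (1997), 169--177.

\bibitem{IK} N. Iyudu, M. Kontsevich, \emph{Pre-Calabi-Yau algebras and noncommutative calculus on higher cyclic Hochschild cohomology}, arXiv:2011.11888.

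\bibitem{KTV} M. Kontsevich, A. Takeda, Y. Vlassopoulos, \emph{Pre-Calabi-Yau algebras and topological quantum field theories}, arXiv:2112.14667.

\bibitem{LV} J.-L. Loday, B. Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem{MOV} A. Malkin, V. Ostrik, M. Vybornov, \emph{Quiver varieties and Lusztig's algebra}, arXiv:math/0403222.

\bibitem{Sch} T. Schedler, \emph{Zeroth Hochschild homology of preprojective algebras over the integers}, arXiv:0704.3278.

\bibitem{Se} P. Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. I}, J. Symplectic Geom. 10 (2012), 325--388.

\bibitem{TZ} T. Tradler, M. Zeinalian, \emph{Algebraic string operations}, K-Theory 38 (2007), 59--82.

\bibitem{VdB} M. Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008), 5711--5769.

\end{thebibliography}

\end{document}
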